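\documentclass{amsart}
\usepackage{amssymb, amsmath}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\renewcommand{\to}{\longrightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{introundec}{Corollary~\ref{cor:undecidable}}
\newtheorem*{introprime}{Theorem~\ref{thm:prime}}
\newtheorem*{introre}{Theorem~\ref{thm:re}}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{sit}[theorem]{}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{prob}[theorem]{Problem}
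\numberwithin{equation}{theorem}

\begin{document}

\title[Factoring Polynomial Matrices]{Factoring Polynomial Matrices and\\
Hilbert's Tenth Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A long-standing problem from multidimensional systems theory asks for
an algorithm that decides whether a matrix of polynomials in three or
more variables factors. We show that there is no such algorithm, over
any field. It is undecidable whether a square matrix is a product of
two noninvertible ones, whether it has a factor of prescribed
determinant, and whether a rectangular matrix is factor prime. Three
variables suffice, and this is the least possible number. Following
Buchweitz and Leuschke, we view a factorization as a surjection of
maximal Cohen--Macaulay modules. We then build modules on a union of
planes whose Cohen--Macaulay quotients encode the solutions in $K[t]$ of
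a given system of equations. In characteristic zero, every recursively
enumerable set arises as the set of parameter values at which a single
matrix factors, and the degrees of the factors admit no bound in terms of
the size and degree of the matrix.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field, and let $F$ be an $(l\times m)$--matrix of rank $l$
over the polynomial ring in $n$ variables over $K$. A \emph{left
factor} of $F$ is an $(l\times l)$--matrix $G$ that occurs in an equation
\[
F=GH
\]
of polynomial matrices. Its determinant divides every maximal minor of
$F$. One calls $F$ \emph{factor prime} if all its left factors are
invertible. If $F$ is square, we call it \emph{reducible} if there is
such an equation in which neither $G$ nor $H$ is invertible.

The \emph{factorization problem} asks for an algorithm that decides,
given $F$ and a common divisor $d$ of its maximal minors, whether $F$ has
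a left factor of determinant $d$. Its companion asks for a test of factor
primeness. For $n\le2$ the left factor always exists, by work of
M.~Morf, B.~L\'evy and S.-Y.~Kung \cite{MLK} and of J.~Guiver and
N.K.~Bose \cite{GB}. D.~Youla and G.~Gnavi \cite{YG} observed in 1979
that this fails for $n\geq3$, and many special cases have been settled
since. These include the case in which the maximal minors, divided by their
greatest common divisor, generate the unit ideal \cite{LB,Srinivas}, the
case in which $d$ is that greatest common divisor \cite{WK}, and the case
of divisors $d$ that satisfy a coprimality condition \cite{Wang}. To our
knowledge the general problems have remained open; see \cite{LXB,LWX}
for accounts of them.

We show that both problems are unsolvable. All our input matrices have
coefficients in the prime field $K_0$ of $K$, so the statements make
sense for every field, the real and complex numbers included.

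\begin{introundec}
Let $K$ be a field and $n\ge3$. No algorithm decides whether a square
matrix over $K_0[z_1,\dots,z_n]$ is reducible over $K[z_1,\dots,z_n]$.
Nor does any algorithm decide whether it has a left factor of given
determinant.
\end{introundec}

\begin{introprime}
Let $K$ be a field and $n\ge3$. No algorithm decides whether an
$(l\times(l+1))$--matrix of rank $l$ over $K_0[z_1,\dots,z_n]$ is factor
prime over $K[z_1,\dots,z_n]$.
\end{introprime}

Our starting point is the method by which R.-O.~Buchweitz and
G.~Leuschke \cite{BL} factored the adjoint of the generic matrix, in
answer to a question of G.~Bergman \cite{Bergman}. They translate a
factorization into a surjection between maximal Cohen--Macaulay
modules. Surjectivity then comes down to the invertibility of a matrix,
alternating in their case, that ranges over a module of matrices. What
matters for us is the nature of this last condition: it demands that a
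polynomial expression in unknown polynomials be a \emph{unit}. It is
thus a Diophantine condition over a polynomial ring. We run the
translation backwards and show that every Diophantine condition over
$K[t]$ occurs. The results then follow from J.~Denef's negative solution
of Hilbert's tenth problem over $K[t]$ \cite{Denef0,Denefp}.

Section~\ref{section:factors} sets up the translation. Our square
matrices have the form $y\cdot\id-X$ with $X$ a matrix over $K[x,t]$,
and they factor precisely when $X$ has a nontrivial invariant direct
summand. In Section~\ref{section:gluing} we construct $X$ by gluing free
modules on several planes along two lines, and we describe its invariant
summands through linear algebra over $K[t]$.
Section~\ref{section:rank} provides gluings that allow only one rank for
such a summand, and Section~\ref{section:equations} provides a gluing that
encodes a system of equations. They are combined in
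Section~\ref{section:undecidable}. Factor primeness is treated in
Section~\ref{section:prime}.

In characteristic zero the size and the degree of the matrix can be
kept fixed.

\begin{introre}
For every recursively enumerable set $\Sigma$ of nonnegative integers
there is a square matrix $X(a)$ over $\mathbb Q[a,x,t]$ with the following
property. If $K$ is a field of characteristic zero and $a$ is a
nonnegative integer, then $y\cdot\id-X(a)$ is reducible over $K[x,y,t]$
if and only if $a\in\Sigma$.
\end{introre}

Bergman \cite[\S8]{Bergman} asks whether factorizations of suitably good
matrices can be modified so as to have controlled degrees.
Corollary~\ref{cor:degrees} shows that for arbitrary matrices no bound
in terms of size and degree exists.

Two further ingredients come from earlier work. Describing
Cohen--Macaulay modules by gluing data along a conductor is a standard
technique, developed for nonnormal surfaces by I.~Burban and Yu.~Drozd
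\cite{BD}. Expressing polynomial equations by the condition that several
linear maps send one line into another is M.~Reineke's argument
\cite{Reineke} that every projective variety is a quiver Grassmannian.
We prove what we need of both.

\section{Left factors and Cohen--Macaulay quotients}\label{section:factors}

In this section we adapt the correspondence of \cite[\S4]{BL} to the
matrices that concern us.

\begin{notation}
Throughout, $K$ is a field with prime field $K_0$, and
\[
A=K[t]\ \subset\ O=K[x,t]\ \subset\ S=K[x,y,t]\,.
\]
A \emph{summand} of a module is a submodule that is a direct summand.
A vector is \emph{unimodular} if its entries generate the unit ideal.
We use freely the Quillen--Suslin theorem \cite{Lam}, by which finitely
generated projective modules over these rings are free.
\end{notation}

\begin{prop}\label{prop:dictionary}
Let $F$ be an $(l\times m)$--matrix of rank $l$ over $S$. If $F=GH$ with
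$G$ square, then $\pd_S\cok G\le1$ and there is an exact sequence
\[
0\to\cok H\to\cok F\to\cok G\to0\,.
\]
Conversely, every quotient $Q$ of $\cok F$ with $\pd_SQ\le1$ arises in
this way from a left factor $G$.
\end{prop}

\begin{proof}
As $F$ has rank $l$, the matrix $G$ is injective. Hence
$\pd_S\cok G\le1$, and $G$ identifies $\cok H$ with $GS^l/FS^m$.
For the converse, the kernel of the composite $S^l\to\cok F\to Q$ is
projective, thus free. It has rank $l$ because $Q$ is a torsion module.
Let the columns of $G$ be a basis of it. The columns of $F$ lie in the
kernel, so $F=GH$ for some $H$.
\end{proof}

\begin{lemma}\label{lem:projective}
Let $Q$ be an $S$-module that is finitely generated over $O$. Then
$\pd_SQ\le1$ if and only if $Q$ is projective over $O$.
\end{lemma}

\begin{proof}
Maximal ideals of $O$ have height two, and those of $S$ have height
three. The depth of $Q$ at a maximal ideal of $O$ is the least of its
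depths at the maximal ideals of $S$ above it. By the Auslander--Buchsbaum
formula, each of the two conditions says that all these depths are at
least two.
\end{proof}

\begin{cor}\label{cor:summands}
For an $(N\times N)$--matrix $X$ over $O$ the following are equivalent.
\begin{enumerate}
\item The matrix $F=y\cdot\id_N-X$ is reducible over $S$.
\item There is an $X$-invariant summand $B$ of $O^N$ other than $0$ and $O^N$.
\item The matrix $X$ is conjugate under $\GL_N(O)$ to a block triangular
matrix with two nonempty diagonal blocks.
\end{enumerate}
Given $B$ as in \textup{(2)}, there is a factorization $F=GH$ in which
$\det H$ is the characteristic polynomial of $X$ on $B$.
\end{cor}

\begin{proof}
The cokernel of $F$ is $O^N$, with $y$ acting as $X$. If $F=GH$ with
neither factor invertible, then $B=\cok H$ satisfies (2), by
Proposition~\ref{prop:dictionary} and Lemma~\ref{lem:projective}.
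Given $B$, both $B$ and $O^N/B$ are free, which yields (3). Finally, the
identity
\[
\begin{pmatrix}y-X_1&-X_3\\0&y-X_2\end{pmatrix}
=\begin{pmatrix}\id&0\\0&y-X_2\end{pmatrix}
\begin{pmatrix}y-X_1&-X_3\\0&\id\end{pmatrix}
\]
shows that (3) implies (1), and proves the last assertion.
\end{proof}

\section{Gluing planes along two lines}\label{section:gluing}

We now construct matrices $X$ whose invariant summands are governed by
linear algebra over $A$.

\begin{notation}\label{notation}
Fix integers $r,k\ge2$. Put $E=A^r$, with basis $e_1,\dots,e_r$, and let
$V=E_1\oplus\dots\oplus E_k$ be the sum of $k$ copies of $E$, which we
call the \emph{blocks}. Set $N=kr$.

For an $A$-module $W$ and a point $\tau\in\Spec A$, let $W(\tau)$ be the
tensor product of $W$ with the residue field at $\tau$. If $W$ is a
summand of $V$, then $W(\tau)$ is a subspace of $V(\tau)$. We write
$\eta$ for the generic point, and $0$ and $1$ for the closed points
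$t=0$ and $t=1$.
\end{notation}

\begin{defn}\label{def:admissible}
A \emph{configuration} of \emph{type} $(s_1,\dots,s_k)$ is a submodule
$L=\bigoplus_iL_i$ of $V$, where $L_i$ is a summand of $E_i$ of rank
$s_i$. If all $s_i$ are equal to $s$, we say that $L$ has type $s$. We call $L$
\emph{admissible} for a summand $W$ of $V$ if $V/(W+L)$ is torsion-free.
\end{defn}

\begin{sit}\label{sit:delta}
Put $\delta(\tau)=\dim\big(W(\tau)\cap L(\tau)\big)$. The fibre of
$V/(W+L)$ at $\tau$ has dimension $N-\rank W-\rank L+\delta(\tau)$.
Hence $L$ is admissible for $W$ if and only if \emph{the function $\delta$ is
constant on $\Spec A$}.

If the blocks are divided into two groups and $W=W'\oplus W''$
accordingly, then $L$ is admissible for $W$ if and only if its two parts
are admissible for $W'$ and $W''$.
\end{sit}

\begin{lemma}\label{lem:interpolate}
Let $U_0,U_1$ be summands of $A^l$, where $l\ge2$. There is a matrix
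$P\in\SL_l(O)$ such that, for $\epsilon=0,1$, the first
$\rank U_\epsilon$ columns of $P|_{x=\epsilon}$ span $U_\epsilon$. If
$U_0$ and $U_1$ are given by generators over $K_0[t]$, then such a $P$
over $K_0[x,t]$ can be computed.
\end{lemma}

\begin{proof}
Choose $P_\epsilon\in\SL_l(A)$ whose first columns form a basis of
$U_\epsilon$. As $A$ is Euclidean, $P_\epsilon$ is a product of
elementary matrices, and the Euclidean algorithm finds both $P_\epsilon$ and
these factors. Multiply the off-diagonal entry of each factor by $1-x$ in the
case of $P_0$, and by $x$ in the case of $P_1$. The product of the two
resulting matrices is as required.
\end{proof}

\begin{sit}\label{sit:construction}
Let $W_0,W_1$ be summands of $V$, and identify $O^N$ with $V\otimes_AO$.
Define
\[
M=\{\,m\in O^N \mid m|_{x=0}\in W_0\ \text{ and }\ m|_{x=1}\in W_1\,\}\,.
\]
Choose $P$ for $W_0,W_1$ as in Lemma~\ref{lem:interpolate}. Let $D$ be
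the diagonal matrix whose $j^{\text{th}}$ entry is the product of a
factor $x$ if $j>\rank W_0$ and a factor $x-1$ if $j>\rank W_1$. The
columns of $PD$ then form a basis of $M$.

Put $y_i=x^i(x-1)$ for $1\le i\le k$, and let $\Delta$ be the
endomorphism of $O^N$ that multiplies the $i^{\text{th}}$ block by
$y_i$. We have $\Delta O^N\subseteq x(x-1)O^N\subseteq M$. Thus $\Delta$
restricts to an endomorphism of $M$, whose matrix
\begin{equation}\label{eq:X}
X=(PD)^{-1}\Delta\,PD
\end{equation}
has entries in $O$. Its characteristic polynomial is
\[
\det(y\cdot\id_N-X)=f^r\,,\qquad\text{where}\quad f=\prod_{i=1}^k(y-y_i)\,.
\]
With $y$ acting as $\Delta$, the module $M$ is maximal Cohen--Macaulay
over $S/(f)$. It is obtained by gluing free modules on the planes
$y=y_i$ along their two common lines.

We say that a $\Delta$-invariant summand of $M$ has \emph{type}
$(s_1,\dots,s_k)$ if $\Delta$ has characteristic polynomial
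$\prod_i(y-y_i)^{s_i}$ on it.
\end{sit}

\begin{theorem}\label{thm:gluing}
The module $M$ has a $\Delta$-invariant summand $B$ of type
$(s_1,\dots,s_k)$ if and only if there are configurations $L^0$ and $L^1$
of that type that are admissible for $W_0$ and $W_1$, respectively.
Given $L^0$ and $L^1$, one can choose $B$ so that its image under
$m\mapsto m|_{x=1}$ contains $W_1\cap L^1$.
\end{theorem}

\begin{proof}
Let $B$ be given. The eigenvalues $y_i$ are distinct, so the
$K(x,t)$-span of $B$ is a direct sum of subspaces of the blocks, of
dimensions $s_i$. Let $\calL=\bigoplus_i\calL_i$ be the intersection of
this span with $O^N$. Since $M/B$ is torsion-free, $B=M\cap\calL$.

Let $Q$ be the double dual of the torsion-free module $O^N/\calL$. As $O$
is regular of dimension two, $Q$ is projective, and the natural map
$\rho:O^N\to Q$ has a cokernel of finite length. The map $\rho$ respects the
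decomposition into blocks, and its kernel is $\calL$. Hence
$\rho(M)\cong M/B$ is projective, so that
\[
C=Q/\rho(M)
\]
has projective dimension at most one over $O$. In particular $C$ has no
nonzero submodule of finite length. Since $x(x-1)O^N\subseteq M$, the
submodule $x(x-1)C$ is a homomorphic image of $\cok\rho$, and therefore
vanishes. It follows that $C=C_0\oplus C_1$, where
$C_\epsilon=C/(x-\epsilon)C$ is a torsion-free $A$-module.

Let $\rho_\epsilon:V\to Q/(x-\epsilon)Q$ be the reduction of $\rho$, and
let $L^\epsilon$ be its kernel. This is a map of free $A$-modules that
respects the blocks and has a cokernel of finite length. So $L^\epsilon$ is a
configuration of type $(s_1,\dots,s_k)$. The image of $M$ under
$m\mapsto m|_{x=\epsilon}$ is $W_\epsilon$, whence $C_\epsilon$ is the
cokernel of the restriction of $\rho_\epsilon$ to $W_\epsilon$. Thus
$V/(W_\epsilon+L^\epsilon)$ embeds into $C_\epsilon$, and is torsion-free.

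Conversely, let $L^0,L^1$ be given. Applying Lemma~\ref{lem:interpolate}
to each block, we find a summand $\calL=\bigoplus_i\calL_i$ of $O^N$ that
specializes to $L^\epsilon$ at $x=\epsilon$. Put $B=M\cap\calL$. It is
$\Delta$-invariant, and we have an exact sequence
\[
0\to M/B\to O^N/\calL\to V/(W_0+L^0)\oplus V/(W_1+L^1)\to0\,.
\]
The middle term is free over $O$. The two summands on the right are free over
$O/(x)$ and $O/(x-1)$, so have projective dimension at most one over $O$.
Hence $M/B$ is projective, and $B$ is a summand of the required type.
Finally, any element of $W_1\cap L^1$ is the specialization at $x=1$ of some
$\ell\in\calL$, and then also of $x\ell$, which lies in $B$.
\end{proof}

\section{The rank of a factor can be prescribed}\label{section:rank}

This section gives two choices of $W$ that together leave only one
nontrivial type. Both use the same device: at a special value of $t$
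the subspace $W(\tau)$ is a sum of blocks, so that $\delta(\tau)$ can be
read off from the type alone.

\begin{sit}\label{sit:equal}
Choose pairwise coprime nonconstant polynomials $\pi_1,\dots,\pi_k$ in
$K_0[t]$, for example $\pi_1=t$ and $\pi_{i+1}=1+\pi_1\cdots\pi_i$. Put
$c_i=\prod_{j\ne i}\pi_j$. The vector $(c_1,\dots,c_k)$ is unimodular, so
\[
W_{\mathrm{eq}}=\{\,(c_1v,\dots,c_kv)\mid v\in E\,\}
\]
is a summand of $V$.
\end{sit}

\begin{lemma}\label{lem:equal}
A configuration admissible for $W_{\mathrm{eq}}$ has
$s_1=\dots=s_k$. The configuration with $L_i=Ae_1$ for all $i$ is
admissible.
\end{lemma}

\begin{proof}
At a zero $\tau$ of $\pi_i$ we have $W_{\mathrm{eq}}(\tau)=E_i(\tau)$,
and so $\delta(\tau)=s_i$. This gives the first claim. For the stated
configuration, $\delta$ is identically $1$.
\end{proof}

\begin{sit}\label{sit:rank}
Let $T_1,\dots,T_b$ be the following endomorphisms of $E$: the identity, and
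the matrix units that send $e_\beta$ to $e_\alpha$, for $1\le\alpha\le r$ and
$2\le\beta\le r$. Take $b+2$ blocks, labelled $1,\dots,b,1',2'$, and put
\[
W_{\mathrm{rk}}=\Big\{\Big(w_1,\dots,w_b,\ t\sum_jw_j,\ t\sum_jT_jw_j\Big)
\ \Big|\ w_j\in E\Big\}\,.
\]
Being the graph of a linear map, this is a summand.
\end{sit}

\begin{lemma}\label{lem:rank}
If a configuration of type $s$ is admissible for $W_{\mathrm{rk}}$, then
$s\in\{0,1,r\}$. The configuration with $L_i=Ae_1$ for all $i$ is admissible.
\end{lemma}

\begin{proof}
The subspace $W_{\mathrm{rk}}(0)$ is the sum of the first $b$ blocks, so
$\delta(0)=bs$. The equality $\delta(\eta)=bs$ means that
$L_j\subseteq L_{1'}$ and $T_jL_j\subseteq L_{2'}$ for all $j$. These
summands all have rank $s$, and one of the $T_j$ is the identity, so they
all coincide. They thus form a single summand of $E$ that is stable under every $T_j$.
If it contains a vector outside $Ae_1$, then it has rank $r$. Otherwise it
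has rank at most one.

For the stated configuration, $T_je_1\in Ae_1$ for all $j$, and so
$\delta$ is identically $b$.
\end{proof}

\section{Configurations and Diophantine equations}\label{section:equations}

Here we construct a summand that has an admissible configuration of type
$1$ exactly when a given system of equations has a solution in $A$.

\begin{notation}\label{notation:system}
Consider finitely many equations of degree at most two in unknowns
$\xi_1,\dots,\xi_n$, with coefficients in $K_0[t]$. Setting $\xi_0=1$, we
write them as
\begin{equation}\label{eq:system}
\sum_{\alpha,\beta=0}^nq_{\nu\alpha\beta}\,\xi_\alpha\xi_\beta=0
\qquad\text{for all }\nu\,.
\end{equation}
Let $r=2(n+1)^2+1$, and identify $E=A^r$ with $E'\oplus E''$, where
\[
E'=\Mat_{n+1}(A)\qquad\text{and}\qquad E''=A\oplus\Mat_{n+1}(A)\,.
\]
Rows and columns of these matrices are indexed by $0,\dots,n$. We write
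elements of $E$ as $v=(h;c,h')$, and put $z_0(v)=h_{00}$. Consider the linear
forms
\begin{equation}\label{eq:forms}
h_{\alpha\beta}-h_{\beta\alpha}\,,\qquad
\sum_{\alpha,\beta}q_{\nu\alpha\beta}h_{\alpha\beta}\,,\qquad
c-h_{00}\,,\qquad h'_{\alpha\beta}-(t-1)h_{\alpha\beta}
\end{equation}
on $E$. Let $C_1,\dots,C_m$ be the following endomorphisms of $E$. For each
form $\lambda$ in \eqref{eq:forms}, take both $v\mapsto\lambda(v)e_1$ and
$v\mapsto\lambda(v)e_2$. For each $\beta$, take the map
$v\mapsto\sum_\alpha h_{\alpha\beta}\,e_{\alpha+1}$, which extracts a column
of $h$.
\end{notation}

\begin{lemma}\label{lem:veronese}
Let $v\in E$ be unimodular, and suppose that $C_1v,\dots,C_mv$ lie in a
summand of rank one. Then $v=(h;h_{00},(t-1)h)$, where $h$ is unimodular,
symmetric and of rank one, and
$\sum q_{\nu\alpha\beta}h_{\alpha\beta}=0$ for all $\nu$.
\end{lemma}

\begin{proof}
The vectors $\lambda(v)e_1$ and $\lambda(v)e_2$ are linearly dependent only if
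$\lambda(v)=0$. So all forms \eqref{eq:forms} vanish on $v$. The entries of
$v$ then lie in the ideal generated by those of $h$, whence $h$ is
unimodular. Its columns are proportional by hypothesis.
\end{proof}

\begin{sit}\label{sit:dioph}
Take blocks labelled by the set $J=\{1,\dots,m,o,\sigma,p,q\}$, which we call
\emph{sources}, and four more blocks $1',2',3',4'$, the \emph{targets}.
Let $\mu=m+4$ be the number of sources. Define endomorphisms of
$E=E'\oplus E''$ by
\[
\Theta'(v',v'')=(v',(t-1)v'')\qquad\text{and}\qquad
\Theta''(v',v'')=((t-1)v',v'')\,.
\]
Define a map $\iota$ from $E^J$ to the sum of all these blocks as follows. The
component of $\iota(w)$ in a source $j\ne\sigma$ is $w_j$. Its component in
$\sigma$ is $\Theta'w_\sigma$. Its components in the targets are
\begin{align*}
\iota(w)_{1'}&=t\Big(w_o+\sum_{j=1}^mw_j+\Theta'w_\sigma+w_p\Big)\,,&
\iota(w)_{2'}&=t\,(w_o+w_q)\,,\\
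\iota(w)_{3'}&=t\sum_{j=1}^mC_jw_j\,,&
\iota(w)_{4'}&=t\,\Theta''w_\sigma\,.
\end{align*}
At a point $\tau\ne1$ the source components determine $w$. At $\tau=1$
the source components and the component in $4'$ together do so. Hence $\iota$ is a split
injection. Finally put
\[
z(w)=z_0(w_p)+z_0(w_q)\qquad\text{and}\qquad W_{\mathrm{dio}}=\iota(\ker z)\,.
\]
As $z:E^J\to A$ is surjective, $W_{\mathrm{dio}}$ is a summand. For a
configuration $L$, we have
\begin{equation}\label{eq:delta}
\delta(\tau)=\dim\{\,w\in E(\tau)^J\mid z(w)=0\ \text{ and }\
\iota(w)\in L(\tau)\,\}\,.
\end{equation}
\end{sit}

The roles of the blocks are as follows. The sources $1,\dots,m$ impose
the homogenized equations over $K(t)$. The source $\sigma$ excludes
solutions at infinity. The form $z$ excludes denominators, and the sources
$o,p,q$ tie it to the rest.

\begin{theorem}\label{thm:dioph}
The system \eqref{eq:system} has a solution in $A$ if and only if some
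configuration of type $1$ is admissible for $W_{\mathrm{dio}}$.
\end{theorem}

\begin{proof}
Suppose first that $\xi$ is a solution. Put $h=(\xi_\alpha\xi_\beta)$ and
\[
v=(h;1,(t-1)h)\,,\qquad v^\flat=((t-1)^2h;1,(t-1)h)\,.
\]
Take $L_i=Av$ for all sources and for $i=1',2'$. Let $L_{3'}$ be spanned by
$\sum_\alpha\xi_\alpha e_{\alpha+1}$, and let $L_{4'}=Av^\flat$. All these
generators are unimodular.

We claim that the space $\Lambda_\tau=\{w\in E(\tau)^J\mid\iota(w)\in L(\tau)\}$
has dimension $\mu$ for every $\tau$. We have $C_jv\in L_{3'}$ for all $j$, and
$\Theta''\Theta'^{-1}v=(t-1)^{-1}v^\flat$. So at $\eta$ the conditions in the
targets follow from those in the sources, and $\dim\Lambda_\eta=\mu$.
By semicontinuity, $\dim\Lambda_\tau\ge\mu$ for all $\tau$. For $\tau\ne1$, the
conditions in the sources confine each $w_j$ to a line, and equality
follows. For $\tau=1$ they do so for $j\ne\sigma$. Write
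$w_\sigma=(w',w'')$. The condition in $\sigma$ says that $(w',0)$ is a multiple
of $v(1)$, whose component in $E''(1)$ is nonzero, so $w'=0$. The condition
in $4'$ then confines $(0,w'')$ to a line. This proves the claim.

The vector with $w_p=v(\tau)$ and all other components zero lies in
$\Lambda_\tau$, and $z$ takes the value $1$ on it. By \eqref{eq:delta},
$\delta$ is identically $\mu-1$. Thus $L$ is admissible.

Now suppose that $L$ is admissible of type $1$, and let $\ell_j$ generate
$L_j$. We proceed in three steps.

\emph{Step 1: the equations hold over $K(t)$.}
For $j\in J$ let $b_j\in E(\eta)^J$ be the vector whose only nonzero component
is in position $j$ and equals $\ell_j$, or $\Theta'^{-1}\ell_\sigma$ if
$j=\sigma$. The $b_j$ form a basis of the space of those $w$ for which the
source components of $\iota(w)$ lie in $L(\eta)$. Let $u_j$ be the image of
$\iota(b_j)$ in the sum of the spaces $E_i(\eta)/L_i(\eta)$ over the four
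targets $i$, and put $z_j=z(b_j)$. Then
\[
\delta(\eta)=\mu-\dim\big\langle(u_j,z_j)\mid j\in J\big\rangle\,,
\]
and $z_j=0$ unless $j\in\{p,q\}$.

At $t=0$ the target components of $\iota$ vanish and $\Theta'$ is
invertible. So $\delta(0)\ge\mu-1$, and $\delta(0)=\mu$ if $z_p=z_q=0$. Since
$\delta(\eta)=\delta(0)$, the vectors $(u_j,z_j)$ span at most a line, and they
all vanish if $z_p=z_q=0$. If instead $z_p$ or $z_q$ is nonzero, then the only
vector on that line with last coordinate zero is the zero vector. In either
case,
\[
u_j=0\qquad\text{for all }j\notin\{p,q\}\,.
\]
For $j=o$ this says that $L_o=L_{1'}=L_{2'}$. Let $v$ generate this summand.
For $1\le j\le m$ it says that $L_j=Av$ and $C_jv\in L_{3'}$. For $j=\sigma$
it says that $L_\sigma=Av$ and $\Theta''\Theta'^{-1}v\in L_{4'}(\eta)$. By
Lemma~\ref{lem:veronese},
\[
v=(h;h_{00},(t-1)h)\,,
\]
with $h$ as described there.

Consider now $p$ and $q$. The vector $u_p$ is supported in the target $1'$
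and vanishes exactly when $L_p=Av$. Likewise $u_q$ is supported in $2'$ and
vanishes exactly when $L_q=Av$. If $u_p\ne0$, then $(u_q,z_q)$ is a multiple of
$(u_p,z_p)$, and comparing components in $1'$ shows that it is zero. Then
$L_q=Av$, and $z_q=0$ gives $h_{00}=0$. The same argument applies with $p$ and $q$
interchanged. Hence one of the following holds:
\begin{enumerate}
\item[(a)] $L_p=L_q=Av$; or
\item[(b)] $h_{00}=0$, and exactly one of the vectors $(u_j,z_j)$ is nonzero,
with $j\in\{p,q\}$.
\end{enumerate}

\emph{Step 2: $h_{00}\ne0$.}
Suppose that $h_{00}=0$, and let $J_0$ be the set of sources $j$ with
$(u_j,z_j)=0$. It contains $\sigma$. In case (a) it is all of $J$, and in case
(b) it omits one element, so in both cases $\delta(\eta)=|J_0|$.

We exhibit $|J_0|+1$ independent vectors in the space \eqref{eq:delta} at
$\tau=1$. For $j\in J_0\setminus\{\sigma\}$ the vector $b_j$ lies in $E^J$ and
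satisfies $z(b_j)=0$ and $\iota(b_j)\in L$. Its reduction $b_j(1)$ is a nonzero
vector in that space, supported in position $j$. Two more are supported in
position $\sigma$. Indeed, $h$ is unimodular and $h_{00}=0$, so the vector
$\Theta''\Theta'^{-1}v=((t-1)h;0,h)$ is unimodular and generates $L_{4'}$.
Therefore
\[
L_\sigma(1)=L_{1'}(1)=\big\langle(h(1);0,0)\big\rangle
\qquad\text{and}\qquad
L_{4'}(1)=\big\langle(0;0,h(1))\big\rangle\,,
\]
where $h(1)\ne0$. At $t=1$ the maps $\Theta'$ and $\Theta''$ are the projections
onto $E'(1)$ and $E''(1)$. So both $w_\sigma=(h(1);0,0)$ and
$w_\sigma=(0;0,h(1))$ give vectors in the space \eqref{eq:delta}. Thus
$\delta(1)>\delta(\eta)$, a contradiction.

\emph{Step 3: $h_{00}$ is a unit.}
By Step 2 we are in case (a). All $u_j$ vanish and $z_p\ne0$, so
$\delta(\eta)=\mu-1$. The module $\Lambda=\iota^{-1}(L)$ is a summand of $E^J$ of
rank $\mu$. Each $w\in\Lambda$ has $w_p,w_q\in Av$, whence
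$z(\Lambda)\subseteq h_{00}A$. If $h_{00}$ vanished at a closed point $\tau$, then
the space \eqref{eq:delta} would contain $\Lambda(\tau)$, giving
$\delta(\tau)\ge\mu$. So $h_{00}$ is a unit of $A$.

To conclude, put $\xi_\alpha=h_{0\alpha}/h_{00}\in A$. As $h$ is symmetric of rank
one, $h_{\alpha\beta}=h_{00}\,\xi_\alpha\xi_\beta$. Hence $\xi$ solves
\eqref{eq:system}.
\end{proof}

\section{The factorization problem is undecidable}\label{section:undecidable}

We can now assemble the pieces.

\begin{sit}\label{sit:assemble}
Let $\calS$ be a finite system of polynomial equations with coefficients in
$K_0[t]$. By introducing new unknowns for products, we may replace it with
a system \eqref{eq:system} that is solvable over the same rings. This
determines $r$. Take for $V$ the sum of the blocks of \ref{sit:rank} and
those of \ref{sit:dioph}, and put
\[
W_0=W_{\mathrm{rk}}\oplus W_{\mathrm{dio}}\qquad\text{and}\qquad
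W_1=W_{\mathrm{eq}}\,,
\]
where $W_{\mathrm{eq}}$ is formed using all the blocks. Let $M$, $X$ and $f$ be as
in \ref{sit:construction}. All these data are defined over $K_0$, can be
computed from $\calS$, and do not otherwise depend on $K$.
\end{sit}

\begin{theorem}\label{thm:main}
With notation as in \ref{sit:assemble}, the following are equivalent.
\begin{enumerate}
\item The system $\calS$ has a solution in $K[t]$.
\item The matrix $F=y\cdot\id_N-X$ is reducible over $K[x,y,t]$.
\item The matrix $F$ has a left factor of determinant $f^{r-1}$.
\item The matrix $X$ is conjugate under $\GL_N(K[x,t])$ to a block triangular
matrix with two nonempty diagonal blocks.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By Theorem~\ref{thm:dioph}, Lemma~\ref{lem:rank} and
\ref{sit:delta}, some configuration of type $1$ is admissible for $W_0$. By
Lemma~\ref{lem:equal}, the same is true for $W_1$. Theorem~\ref{thm:gluing}
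yields an invariant summand of $M$ on which $\Delta$ has characteristic
polynomial $f$. Since $\det F=f^r$, Corollary~\ref{cor:summands} gives (3).

As $r\ge2$, condition (3) implies (2). Conditions (2) and (4) are equivalent
by Corollary~\ref{cor:summands}.

Assume (2). Then $M$ has an invariant summand other than $0$ and $M$, say of
type $(s_1,\dots,s_k)$. By Theorem~\ref{thm:gluing}, there are admissible
configurations of this type for both $W_0$ and $W_1$. Lemma~\ref{lem:equal} shows
that all $s_i$ have a common value $s$, and $0<s<r$. Lemma~\ref{lem:rank} then
gives $s=1$, and (1) follows from Theorem~\ref{thm:dioph}.
\end{proof}

\begin{theorem}[Denef {\cite{Denef0,Denefp}}]\label{thm:denef}
Let $K$ be a field of any characteristic. No algorithm decides whether a
polynomial equation with coefficients in $K_0[t]$ has a solution in $K[t]$.
\end{theorem}

\begin{cor}\label{cor:undecidable}
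Let $K$ be a field and $n\ge3$. No algorithm decides whether a square
matrix over $K_0[z_1,\dots,z_n]$ is reducible over $K[z_1,\dots,z_n]$.
Nor does any algorithm decide whether it has a left factor of given
determinant.
\end{cor}

\begin{proof}
For $n=3$, combine Theorems~\ref{thm:main} and~\ref{thm:denef}. For $n>3$, use
the same matrices. The determinants of the factors divide $f^r$, so they do
not involve the additional variables. Setting those variables equal to zero
thus turns a factorization into one over $S$ with the same determinants.
\end{proof}

Condition (4) of Theorem~\ref{thm:main} is of course undecidable as well,
even though the eigenvalues of $X$ are known polynomials in $x$ alone.

We next keep the size and the degree fixed. For this we need two further
published results. First, by the theorem of Davis, Putnam, Robinson and
Matiyasevich \cite{Mat}, each recursively enumerable set of nonnegative
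integers is the set of those $a\ge0$ for which an equation
$\Pi(a,n_1,\dots,n_g)=0$, with integer coefficients, has a solution in
integers $n_i$. Second, let $K$ have characteristic zero. As $(\phi,\psi)$ runs
through the solutions in $K[t]$ of
\[
\phi^2-(t^2-1)\psi^2=1\,,
\]
the value $\psi(1)$ runs through exactly the integers \cite[\S2]{Denef0}.

\begin{theorem}\label{thm:re}
For every recursively enumerable set $\Sigma$ of nonnegative integers
there is a square matrix $X(a)$ over $\mathbb Q[a,x,t]$ with the following
property. If $K$ is a field of characteristic zero and $a$ is a
nonnegative integer, then $y\cdot\id-X(a)$ is reducible over $K[x,y,t]$
if and only if $a\in\Sigma$.
\end{theorem}

\begin{proof}
Choose $\Pi$ for $\Sigma$ as above. The system
\[
\phi_i^2-(t^2-1)\psi_i^2=1\quad(1\le i\le g)\,,\qquad
\Pi(\omega,\psi_1,\dots,\psi_g)=(t-1)\theta\,,\qquad\omega-a=0
\]
in the unknowns $\phi_i,\psi_i,\theta,\omega$ has a solution in $K[t]$ if and only if
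$a\in\Sigma$. Bring it into the form \eqref{eq:system}, leaving the last
equation unchanged. By Theorem~\ref{thm:main}, it remains only to see that $X$
can be chosen to depend polynomially on $a$.

The parameter enters only through two of the maps $C_j$, and it does so
affine-linearly. By the formula for $\iota(w)_{3'}$, we therefore have
$W_0(a)=(\id+a\Gamma)W_0(0)$, where $W_0(a)$ here denotes the summand $W_0$ for
the parameter $a$. The endomorphism $\Gamma$ of $V$ maps two of the sources into
the target $3'$ and kills all other blocks, so $\Gamma^2=0$. If $P$ is the matrix
of Lemma~\ref{lem:interpolate} for $a=0$, then $(\id+a(1-x)\Gamma)P$ serves for
arbitrary $a$. Its inverse is $P^{-1}(\id-a(1-x)\Gamma)$. With this choice, the
matrix \eqref{eq:X} has entries in $\mathbb Q[a,x,t]$.
\end{proof}

\begin{cor}\label{cor:degrees}
Let $K$ have characteristic zero. There are integers $N$ and $e$ with the
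following property. For every $b$ there is a reducible $(N\times N)$--matrix
over $K[x,y,t]$, with entries of degree at most $e$, such that in each of its
factorizations into two noninvertible square matrices some entry of a factor
has degree greater than $b$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:re} to the set of even numbers, and put
$F(a)=y\cdot\id-X(a)$. These matrices have a fixed size and bounded degree.
Suppose that for some $b$, and for every even $a\ge0$, the matrix $F(a)$ is a
product of two noninvertible matrices with entries of degree at most $b$.
Let $\overline K$ be an algebraic closure of $K$. The set of those
$a\in\overline K$ for which $F(a)$ has such a factorization over $\overline K$ is
constructible, by Chevalley's theorem. It is infinite, hence cofinite, and so
contains a positive odd integer. This contradicts Theorem~\ref{thm:re} for the
field $\overline K$.
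\end{proof}

\section{Factor primeness}\label{section:prime}

A noninvertible square matrix is a left factor of itself, so it is never
factor prime. To remove this trivial left factor, we make $M$ fail to be
Cohen--Macaulay at a single point, without losing the quotient that encodes
the solutions. Keep the notation of \ref{sit:assemble}.

\begin{sit}\label{sit:prime}
For $m\in M$ write $m|_{x=1}=(c_1v,\dots,c_kv)$ with $v\in E$, as in
\ref{sit:equal}, and let $\varepsilon(m)\in K$ be the value at $t=0$ of the first
coordinate of $v$. This defines an $O$-linear surjection
\[
\varepsilon:M\to O/(x-1,t)\,.
\]
Since $\Delta M\subseteq(x-1)O^N$, we have $\varepsilon\Delta=0$. So
$M'=\ker\varepsilon$ is an $S$-submodule of $M$, of colength one.

After a change of basis over $K_0$, the map $\varepsilon$ is the reduction of the
first coordinate. Thus $M'\cong(x-1,t)\oplus O^{N-1}$ is the cokernel over $O$ of
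the column $\kappa=(x-1,-t,0,\dots,0)^T$ of length $N+1$. Lift the action of
$\Delta$ on $M'$ to an $((N+1)\times(N+1))$--matrix $X'$ over $K_0[x,t]$, and put
\[
F'=\big(\,y\cdot\id_{N+1}-X'\ \big|\ \kappa\,\big)\,.
\]
This matrix has rank $N+1$ and can be computed from $\calS$. As
$X'\kappa\in O\kappa$, its cokernel over $S$ is $M'$.
\end{sit}

\begin{prop}\label{prop:prime}
The matrix $F'$ has a noninvertible left factor over $S$ if and only if
$\calS$ has a solution in $K[t]$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:dictionary} and Lemma~\ref{lem:projective}, such a left
factor exists if and only if the $S$-module $M'$ has a nonzero quotient $Q$ that
is projective over $O$.

Suppose that $Q$ exists. As $M/M'$ has finite length and $O$ is regular of
dimension two, the surjection $M'\to Q$ extends uniquely to an $O$-linear map
$M\to Q$. The extension commutes with $y$, because it does so on $M'$ and $Q$ is
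torsion-free over $O$. Its kernel $B$ is an invariant summand of $M$. We have
$B\ne M$ since $Q\ne0$, and $B\ne0$ since the proper submodule $M'$ already maps onto
$Q$. By Corollary~\ref{cor:summands} and Theorem~\ref{thm:main}, the system $\calS$
has a solution.

Conversely, suppose that $\calS$ has a solution. Construct $B$ as in the proof of
Theorem~\ref{thm:main}, with $L^1_i=Ae_1$ for all $i$. Then $W_1\cap L^1$ contains
$(c_1e_1,\dots,c_ke_1)$. By the last assertion of Theorem~\ref{thm:gluing}, we may
assume that $\varepsilon$ does not vanish on $B$. Hence $M'+B=M$, and $M'$ maps onto the
nonzero projective $O$-module $M/B$.
\end{proof}

\begin{theorem}\label{thm:prime}
Let $K$ be a field and $n\ge3$. No algorithm decides whether an
$(l\times(l+1))$--matrix of rank $l$ over $K_0[z_1,\dots,z_n]$ is factor
prime over $K[z_1,\dots,z_n]$.
\end{theorem}

\begin{proof}
For $n=3$ this follows from Proposition~\ref{prop:prime} and
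Theorem~\ref{thm:denef}. The determinant of any left factor of $F'$ divides
$\det(y\cdot\id-X')$, so additional variables can be set equal to zero as in the
proof of Corollary~\ref{cor:undecidable}.
\end{proof}

\begin{prob}
By Theorem~\ref{thm:re}, reducibility in characteristic zero is undecidable
already for matrices of one fixed size, but our construction makes that size
very large. What is the least such size? In particular, is it decidable whether
a $(2\times2)$--matrix over $\mathbb Q[x,y,t]$ is reducible?
\end{prob}

\begin{thebibliography}{99}

\bibitem{Bergman}
G.M. Bergman, \emph{Can one factor the classical adjoint of a generic matrix?},
Transform. Groups \textbf{11} (2006), 7--15.

\bibitem{BL}
R.-O. Buchweitz and G.J. Leuschke, \emph{Factoring the adjoint and maximal
Cohen--Macaulay modules over the generic determinant}, Amer. J. Math.
\textbf{129} (2007), 943--981.

\bibitem{BD}
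I.~Burban and Yu.~Drozd, \emph{Maximal Cohen--Macaulay modules over non-isolated
surface singularities and matrix problems}, Mem. Amer. Math. Soc. \textbf{248}
(2017), no.~1178.

\bibitem{Denef0}
J.~Denef, \emph{The Diophantine problem for polynomial rings and fields of
rational functions}, Trans. Amer. Math. Soc. \textbf{242} (1978), 391--399.

\bibitem{Denefp}
J.~Denef, \emph{The Diophantine problem for polynomial rings of positive
characteristic}, Logic Colloquium '78 (Mons, 1978), North-Holland, Amsterdam,
1979, pp.~131--145.

\bibitem{GB}
J.P. Guiver and N.K. Bose, \emph{Polynomial matrix primitive factorization over
arbitrary coefficient field and related results}, IEEE Trans. Circuits Syst.
\textbf{29} (1982), 649--657.

\bibitem{Lam}
T.Y. Lam, \emph{Serre's problem on projective modules}, Springer-Verlag, Berlin,
2006.

\bibitem{LB}
Z.~Lin and N.K. Bose, \emph{A generalization of Serre's conjecture and some
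related issues}, Linear Algebra Appl. \textbf{338} (2001), 125--138.

\bibitem{LXB}
Z.~Lin, L.~Xu, and N.K. Bose, \emph{A tutorial on Gr\"obner bases with
applications in signals and systems}, IEEE Trans. Circuits Syst.~I \textbf{55}
(2008), 445--461.

\bibitem{LWX}
D.~Lu, D.~Wang, and F.~Xiao, \emph{On factor left prime factorization problems
for multivariate polynomial matrices}, Multidimens. Syst. Signal Process.
\textbf{32} (2021), 975--992.

\bibitem{Mat}
Yu.V. Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, Cambridge, MA,
1993.

\bibitem{MLK}
M.~Morf, B.C. L\'evy, and S.-Y. Kung, \emph{New results in 2-D systems theory,
part~I: 2-D polynomial matrices, factorization, and coprimeness}, Proc. IEEE
\textbf{65} (1977), 861--872.

\bibitem{Reineke}
M.~Reineke, \emph{Every projective variety is a quiver Grassmannian}, Algebr.
Represent. Theory \textbf{16} (2013), 1313--1314.

\bibitem{Srinivas}
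V.~Srinivas, \emph{A generalized Serre problem}, J. Algebra \textbf{278} (2004),
621--627.

\bibitem{Wang}
M.~Wang, \emph{On factor prime factorizations for $n$-D polynomial matrices},
IEEE Trans. Circuits Syst.~I \textbf{54} (2007), 1398--1405.

\bibitem{WK}
M.~Wang and C.P. Kwong, \emph{On multivariate polynomial matrix factorization
problems}, Math. Control Signals Systems \textbf{17} (2005), 297--311.

\bibitem{YG}
D.C. Youla and G.~Gnavi, \emph{Notes on $n$-dimensional system theory}, IEEE
Trans. Circuits Syst. \textbf{26} (1979), 105--111.

\end{thebibliography}

\end{document}
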